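\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pair}[2]{{\langle#1,#2\rangle}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\Vreg}{V_{\mathrm{reg}}}

\begin{document}

\begin{abstract}
We give a short proof of Emsiz's theorem that the Bethe ansatz eigenfunctions of the repulsive Robin Laplacian on a Weyl alcove are complete, for every root system and all positive couplings. It rests on Plancherel's theorem and the uniqueness of Fourier coefficients, and needs neither operator theory nor a deformation of the coupling. It also yields the orthogonality and the norms of the eigenfunctions.
\end{abstract}

\title[A short proof of the completeness of the Bethe ansatz]
{A short proof of the completeness \\ of the Bethe ansatz on Weyl alcoves}
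\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lieb and Liniger \cite{lieb-liniger} used the Bethe ansatz to construct eigenfunctions for bosons on a circle that repel each other through a delta potential. Yang and Yang \cite{yang-yang} obtained the admissible momenta as minima of a convex function. The Hessian of that function governs the norms of the eigenfunctions, as Gaudin \cite{gaudin-book} predicted and Korepin \cite{korepin} proved. That the ansatz misses no eigenfunction is a theorem of Dorlas \cite{dorlas}.

Through the work of Gaudin \cite{gaudin-book} and of Gutkin and Sutherland \cite{gutkin-sutherland} the model became the type {\bf A} member of a family indexed by root systems. In general one studies the Laplacian on a Weyl alcove with Robin conditions at the walls. Its Bethe ansatz eigenfunctions were found by Emsiz, Opdam and Stokman \cite{eos}, and Emsiz \cite{emsiz} proved that they are complete. His proof realizes the Hamiltonians as a monotone family of self-adjoint operators, by means of Sobolev spaces, the trace theorem and perturbation of forms. It then shows that the eigenfunctions are continuous down to zero coupling, and concludes with an abstract continuity theorem from \cite{dorlas}. Very recently van Diejen and Emsiz \cite{diejen-emsiz}, extending \cite{diejen}, established the orthogonality and the norm formula for all root systems as a continuum limit of identities for a lattice model. For completeness they appeal to \cite{emsiz}, which as far as we know contains the only proof to date.

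Here we prove completeness directly, at fixed coupling. We modify a plane wave by giving it one scattering phase for each affine root hyperplane that it crosses. A support argument shows that the resulting integral transform still satisfies Plancherel's formula. Applied to the translates of a single function, this formula becomes Parseval's identity for the Bethe ansatz eigenfunctions.

Several of the ideas have appeared before. Our last step is Poisson summation in the Bethe quantum numbers. This device was used formally for the Lieb--Liniger density of states by Urbina, Kelly and Richter \cite{ukr}, and rigorously for lattice models in \cite{diejen,diejen-emsiz}, which are the closest earlier works. In \cite{diejen-emsiz} a Voronoi-type bound leaves finitely many terms of the dual sum, and these are evaluated by a double coset decomposition. We work in the continuum with test functions supported away from the walls, so that only the trivial term survives and no continuum limit is needed. The support argument is an affine, real-variable version of the contour shifts used for the non-periodic repulsive system by Gaudin \cite{gaudin-closure} and by Heckman and Opdam \cite{heckman-opdam}. The passage from orthogonal translates to a constant periodization is familiar from wavelet theory \cite[Chapter 5]{daubechies}.

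Section \ref{completeness} fixes notation and states the result. Section \ref{bethemap} repeats the convexity argument of \cite{yang-yang,eos}. The modified plane waves are treated in Section \ref{waves}, and the theorem is deduced in Section \ref{mainproof}.

\section{Completeness}\label{completeness}

Let $R$ be a reduced irreducible crystallographic root system spanning an $n$-dimensional Euclidean space $V$, with positive roots $R^+$, co-roots $\alpha^\vee=2\alpha/\norm{\alpha}^2$ and Weyl group $W$. The co-root lattice $Q^\vee$ and the weight lattice $\mathcal P$ are dual to each other. A vector is \emph{regular} if it is orthogonal to no root, or equivalently if its stabilizer in $W$ is trivial. Each regular weight is uniquely of the form $w\mu$, with $w\in W$ and $\mu$ in
\[
\mathcal P^{++}=\{\mu\in\mathcal P \mid \pair{\mu}{\alpha^\vee}>0\ \text{ for all }\alpha\in R^+\}.
\]
The \emph{alcoves} are the connected components of
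$\Vreg=\{v\in V\mid \pair{\alpha}{v}\notin\mathbb Z \text{ for all }\alpha\in R\}$.
One of them is
\[
A=\{v\in V\mid 0<\pair{\alpha}{v}<1\ \text{ for all }\alpha\in R^+\},
\]
and every alcove equals $wA+x$ for exactly one pair $(w,x)\in W\times Q^\vee$ \cite[Chapter~4]{humphreys}. Hence $V/Q^\vee$ has volume $\#W\abs{A}$, where $\abs A$ is the volume of $A$, and by duality
\begin{equation}\label{e:vol}
\operatorname{vol}(V/2\pi\mathcal P)=\frac{(2\pi)^n}{\#W\abs A}.
\end{equation}
We write $(f,g)=\int_A f\overline g\,dv$ for the inner product of $L^2(A)$.

Fix coupling constants $k_\alpha>0$ ($\alpha\in R$) with $k_{w\alpha}=k_\alpha$ for all $w\in W$. For regular $\lambda\in V$ the Bethe ansatz function on $\overline A$ is
\begin{equation}\label{e:BAF}
\phi^k_\lambda(v)=\frac1{\#W}\sum_{w\in W}c_k(w\lambda)e^{i\pair{w\lambda}{v}},
\qquad
c_k(\lambda)=\prod_{\alpha\in R^+}\frac{\pair{\lambda}{\alpha^\vee}-ik_\alpha}{\pair{\lambda}{\alpha^\vee}}.
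\end{equation}
For $\mu\in\mathcal P^{++}$ let $\widehat\mu_k$ be the point $\lambda\in V$ that minimizes
\begin{equation}\label{e:master}
S_k(\mu,\lambda)=\frac12\norm{\lambda}^2-2\pi\pair{\lambda}{\mu}
+\frac12\sum_{\alpha\in R}\norm{\alpha}^2\int_0^{\pair{\lambda}{\alpha^\vee}}\arctan\Bigl(\frac t{k_\alpha}\Bigr)dt,
\end{equation}
and let $B^k_\lambda$ be the Hessian of $S_k(\mu,\cdot)$ at $\lambda$. Lemma \ref{diffeo} will show that $\widehat\mu_k$ exists, is unique and is regular, and that $B^k_\lambda$ is positive definite. Put
\[
N_\mu=\frac{\abs A}{\#W}\,\abs{c_k(\widehat\mu_k)}^2\det B^k_{\widehat\mu_k}>0 .
\]

\begin{thm}\label{complete}
The linear span of the functions $\phi^k_{\widehat\mu_k}$, $\mu\in\mathcal P^{++}$, is dense in $L^2(A)$. More precisely, for every $f\in L^2(A)$,
\begin{equation}\label{e:parseval}
(f,f)=\sum_{\mu\in\mathcal P^{++}}\frac{|(f,\phi^k_{\widehat\mu_k})|^2}{N_\mu}.
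\end{equation}
\end{thm}

The first assertion is \cite[Theorem 1]{emsiz}. Its interest comes from the following fact \cite[Theorem 2.6 and Proposition 2.9]{eos}. Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $-\alpha_0$ the highest root. Then $\phi=\phi^k_{\widehat\mu_k}$ satisfies
\begin{equation}\label{e:bvp}
\begin{aligned}
-\Delta\phi&=\norm{\widehat\mu_k}^2\phi &&\text{on $A$},\\
\partial_{\alpha_j^\vee}\phi&=k_{\alpha_j}\phi &&\text{on the wall of $A$ orthogonal to $\alpha_j$},\quad j=0,\dots,n.
\end{aligned}
\end{equation}
We do not need \eqref{e:bvp} for Theorem \ref{complete}. We use it only to deduce from \eqref{e:parseval} the next statement, which appears as a conjecture in \cite{emsiz} and was first proved for all $R$ in \cite[Theorem 2.2]{diejen-emsiz}.

\begin{cor}\label{orth}
For $\mu,\eta\in\mathcal P^{++}$ we have $(\phi^k_{\widehat\eta_k},\phi^k_{\widehat\mu_k})=\delta_{\eta,\mu}N_\mu$.
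\end{cor}

\section{The Bethe map}\label{bethemap}

For $\alpha\in R$ and $\lambda\in V$ define
\[
\theta_\alpha(\lambda)=\arctan\frac{\pair{\lambda}{\alpha^\vee}}{k_\alpha},
\qquad
\Phi(\lambda)=\lambda+\sum_{\alpha\in R}\theta_\alpha(\lambda)\,\alpha .
\]
Then $\theta_{-\alpha}=-\theta_\alpha$ and $\theta_{w\alpha}(w\lambda)=\theta_\alpha(\lambda)$. The map $\Phi$ commutes with $W$, and $\Phi(\lambda)-\lambda$ is bounded.

\begin{lem}\label{diffeo}
The map $\Phi$ is a diffeomorphism of $V$ with Jacobian $\det B^k_\lambda\ge1$. For $\mu\in\mathcal P^{++}$ we have $\widehat\mu_k=\Phi^{-1}(2\pi\mu)$, and this vector is regular.
\end{lem}

\begin{proof}
Allow any $\mu\in V$ in \eqref{e:master}. The gradient of $S_k(\mu,\cdot)$ is $\Phi-2\pi\mu$, so $B^k_\lambda$ is the derivative of $\Phi$ at $\lambda$. For $\xi\in V$,
\[
\pair{B^k_\lambda\xi}{\xi}=\norm\xi^2+\sum_{\alpha\in R}
\frac{k_\alpha\pair{\xi}{\alpha^\vee}\pair{\xi}{\alpha}}{k_\alpha^2+\pair{\lambda}{\alpha^\vee}^2}\ge\norm\xi^2 .
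\]
Thus $\det B^k_\lambda\ge1$, and $S_k(\mu,\cdot)$ is strictly convex and tends to $+\infty$ at infinity. It therefore has exactly one critical point, its minimum. So $\Phi$ is bijective, and it is a diffeomorphism by the inverse function theorem. A bijection that commutes with $W$ preserves stabilizers, and hence regularity.
\end{proof}

\section{Plane waves with phase shifts}\label{waves}

For $\lambda\in V$ and $v\in\Vreg$ put
\begin{equation}\label{e:psi}
\psi_\lambda(v)=\exp\Bigl(i\pair{\lambda}{v}+i\sum_{\alpha\in R}\lfloor\pair{\alpha}{v}\rfloor\,\theta_\alpha(\lambda)\Bigr),
\end{equation}
where $\lfloor t\rfloor$ is the largest integer not exceeding $t$. On each alcove $\psi_\lambda$ is a plane wave times a constant of modulus one. Since $\pair{\alpha}{x}\in\mathbb Z$ for $x\in Q^\vee$, the definition gives
\begin{equation}\label{e:sym}
\psi_{w\lambda}(wv)=\psi_\lambda(v),\qquad
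\psi_\lambda(v+x)=e^{i\pair{\Phi(\lambda)}{x}}\psi_\lambda(v)
\qquad(w\in W,\ x\in Q^\vee).
\end{equation}
Antisymmetrizing $\psi_\lambda$ produces the Bethe ansatz function.

\begin{lem}\label{antisym}
For regular $\lambda$ there is a number $d(\lambda)$ with $\abs{d(\lambda)}=\abs{c_k(\lambda)}$ such that
\[
\phi^k_\lambda(v)=\frac{d(\lambda)}{\#W}\sum_{w\in W}\det(w)\,\psi_\lambda(wv),\qquad v\in A.
\]
\end{lem}

\begin{proof}
For $v\in A$ the integer $\lfloor\pair{\alpha}{v}\rfloor$ is $0$ if $\alpha$ is positive and $-1$ if $\alpha$ is negative. So $\psi_\lambda(v)=e^{i\pair{\lambda}{v}}\prod_{\alpha\in R^+}e^{i\theta_\alpha(\lambda)}$. Since $\theta_\alpha(\lambda)$ is the argument of $k_\alpha+i\pair{\lambda}{\alpha^\vee}$, we get
\[
c_k(\lambda)e^{i\pair{\lambda}{v}}=d(\lambda)\psi_\lambda(v),
\qquad
d(\lambda)=\prod_{\alpha\in R^+}\frac{\abs{k_\alpha+i\pair{\lambda}{\alpha^\vee}}}{i\pair{\lambda}{\alpha^\vee}} .
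\]
The product of the numerators is $W$-invariant and that of the denominators is alternating, so $d(w\lambda)=\det(w)d(\lambda)$. Insert this in \eqref{e:BAF} and use $\psi_{w\lambda}(v)=\psi_\lambda(w^{-1}v)$.
\end{proof}

For $f\in C_c^\infty(\Vreg)$ define
\[
Tf(\lambda)=\int_V f(v)\psi_\lambda(v)\,dv,
\qquad
\mathcal Ff(\lambda)=\int_V f(v)e^{i\pair{\lambda}{v}}\,dv .
\]
Such an $f$ is a finite sum of test functions, each supported in a single alcove, and on each of these $T$ differs from the Fourier transform $\mathcal F$ by a continuous factor of modulus one. Hence $Tf$ is continuous and decays faster than any power of $\norm\lambda$. The next proposition is the main step.

\begin{prop}\label{plancherel}
For $f,g\in C_c^\infty(\Vreg)$,
\[
\int_V Tf\;\overline{Tg}\,d\lambda=(2\pi)^n\int_V f\,\overline g\,dv .
\]
\end{prop}

\begin{proof}
We may assume that $f$ is supported in an alcove $C$ and $g$ in an alcove $C'$. The integers
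\[
m_\alpha=\lfloor\pair{\alpha}{v}\rfloor-\lfloor\pair{\alpha}{v'}\rfloor\qquad(v\in C,\ v'\in C')
\]
do not depend on $v$ and $v'$, and $m_{-\alpha}=-m_\alpha$. Combining the terms $\alpha$ and $-\alpha$ in \eqref{e:psi} gives
\begin{equation}\label{e:cross}
Tf\;\overline{Tg}=\mathcal Ff\;\overline{\mathcal Fg}\prod_{\alpha\in R,\ m_\alpha>0}\bigl(e^{2i\theta_\alpha}\bigr)^{m_\alpha}.
\end{equation}
If $C=C'$ the product is empty, and the claim is Plancherel's theorem.

Let $C\ne C'$. We must show that \eqref{e:cross} has integral zero. Because $k_\alpha>0$,
\[
e^{2i\theta_\alpha(\lambda)}
=\frac{k_\alpha+i\pair{\lambda}{\alpha^\vee}}{k_\alpha-i\pair{\lambda}{\alpha^\vee}}
=-1+2k_\alpha\int_0^\infty e^{-k_\alpha t}\,e^{i\pair{\lambda}{t\alpha^\vee}}\,dt .
\]
This is the Fourier transform of a finite signed measure on the ray $\mathbb R_{\ge0}\,\alpha$. Convolving these measures, we see that the product in \eqref{e:cross} is the Fourier transform of a finite signed measure $\nu$ on the cone $K=\sum_{m_\alpha>0}\mathbb R_{\ge0}\,\alpha$. Plancherel's theorem, applied to $f*\nu\in L^1(V)\cap L^2(V)$ and $g$, gives
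\begin{equation}\label{e:conv}
\int_V Tf\;\overline{Tg}\,d\lambda=(2\pi)^n\int_{C'}\int_K f(v'-y)\,d\nu(y)\;\overline{g(v')}\,dv' .
\end{equation}
Now let $v\in C$ and $v'\in C'$. If $m_\alpha>0$ then $\pair{\alpha}{v-v'}>0$, so $\pair{y}{v-v'}\ge0$ for all $y\in K$. As $\pair{v'-v}{v-v'}<0$, it follows that $v'-v\notin K$. In other words $v'-y\notin C$ whenever $v'\in C'$ and $y\in K$, and the integrand on the right of \eqref{e:conv} is zero.
\end{proof}

\section{Proof of the completeness}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{complete}]
Suppose first that $f\in C_c^\infty(A)$. Define $F\in C_c^\infty(\Vreg)$ by $F(wv)=\det(w)\overline{f(v)}$ for $w\in W$, $v\in A$, and $F=0$ outside $WA$. By \eqref{e:sym} we have $TF(w\lambda)=\det(w)TF(\lambda)$. So $TF$ vanishes at non-regular $\lambda$, while for regular $\lambda$ Lemma \ref{antisym} gives
\begin{equation}\label{e:TF}
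\abs{TF(\lambda)}=\frac{\#W}{\abs{c_k(\lambda)}}\,|(f,\phi^k_\lambda)| .
\end{equation}

Let $x\in Q^\vee$. By \eqref{e:sym}, $T$ maps the translate $F(\cdot-x)$ to $e^{i\pair{\Phi(\cdot)}{x}}TF$. If $x\neq0$, this translate and $F$ have disjoint supports. Proposition \ref{plancherel} therefore gives
\[
\int_V\abs{TF(\lambda)}^2e^{i\pair{\Phi(\lambda)}{x}}\,d\lambda=\delta_{x,0}\,(2\pi)^n\,\#W\,(f,f).
\]
Using Lemma \ref{diffeo}, define $G$ on $V$ by $G(\Phi(\lambda))=\abs{TF(\lambda)}^2/\det B^k_\lambda$, and substitute $u=\Phi(\lambda)$:
\begin{equation}\label{e:coeff}
\int_V G(u)e^{i\pair{u}{x}}\,du=\delta_{x,0}\,(2\pi)^n\,\#W\,(f,f),\qquad x\in Q^\vee .
\end{equation}
The function $G$ is continuous. It decays faster than any power of $\norm u$, because $\det B^k_\lambda\ge1$ and $\Phi(\lambda)-\lambda$ is bounded. Hence $\sum_{\mu\in\mathcal P}G(u+2\pi\mu)$ converges locally uniformly to a continuous function on the torus $V/2\pi\mathcal P$. Its Fourier coefficients are the integrals \eqref{e:coeff} divided by the volume \eqref{e:vol}, so it is constant. Evaluating it at $u=0$ we obtain
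\begin{equation}\label{e:sum}
\sum_{\mu\in\mathcal P}G(2\pi\mu)=(\#W)^2\abs A\,(f,f).
\end{equation}
Since $\Phi$ commutes with $W$, the function $G$ is $W$-invariant and vanishes at non-regular points. By \eqref{e:TF} the left side of \eqref{e:sum} is thus
\[
\#W\sum_{\mu\in\mathcal P^{++}}
\frac{(\#W)^2\,|(f,\phi^k_{\widehat\mu_k})|^2}{\abs{c_k(\widehat\mu_k)}^2\det B^k_{\widehat\mu_k}}
=(\#W)^2\abs A\sum_{\mu\in\mathcal P^{++}}\frac{|(f,\phi^k_{\widehat\mu_k})|^2}{N_\mu}.
\]
This proves \eqref{e:parseval} for $f\in C_c^\infty(A)$.

The map $U:f\mapsto\bigl(N_\mu^{-1/2}(f,\phi^k_{\widehat\mu_k})\bigr)_\mu$ therefore extends from the dense subspace $C_c^\infty(A)$ to an isometry $L^2(A)\to\ell^2(\mathcal P^{++})$. Each coordinate is continuous in $f$, so the extension is given by the same formula, and \eqref{e:parseval} holds on all of $L^2(A)$. In particular only $f=0$ is orthogonal to all the $\phi^k_{\widehat\mu_k}$.
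\end{proof}

\begin{proof}[Proof of Corollary \ref{orth}]
As $U$ is an isometry, $U^*U$ is the identity. Hence
\[
\phi^k_{\widehat\eta_k}=\sum_{\mu\in\mathcal P^{++}}
\frac{(\phi^k_{\widehat\eta_k},\phi^k_{\widehat\mu_k})}{N_\mu}\,\phi^k_{\widehat\mu_k}.
\]
By \eqref{e:bvp} and Green's formula, the terms with $\norm{\widehat\mu_k}\ne\norm{\widehat\eta_k}$ vanish. Only finitely many terms remain, because $\widehat\mu_k-2\pi\mu$ is bounded. The orbits $W\widehat\mu_k$ are pairwise disjoint by Lemma \ref{diffeo}, and distinct exponentials are linearly independent on the open set $A$. So the $\phi^k_{\widehat\mu_k}$ are linearly independent, and comparing coefficients gives the result.
\end{proof}

\end{document}
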